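\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{examp}{Example}
\newtheorem{myremark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tf}{\tau^*_{\mathrm{f}}}

\begin{document}

\title{Multi-Server Coded Caching with Multiplicative Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $K$ users, each with room for $M$ out of $N$ files, connected to $L$ servers by a static linear network over a large binary field. With $t=KM/N$, the scheme of Shariatpanahi, Motahari and Khalaj serves $L+t$ users at a time, so that the caching and multiplexing gains add. We show that they can be made to multiply. A new coded placement achieves the normalized delay $(K-t+L-1)/(L(1+t))$ for every integer $t\le K/L$. For fixed $L$ and fixed $0<M/N<1/L$, it serves $L(1+t)-O(1/K)$ users at a time. No scheme that caches each file separately, linear or not, serves more than $L(1+t)$, so the optimal gain in this class is determined up to a vanishing additive term. For two servers we also find the exact cache size at which interference stops costing anything: with no restriction on the scheme, the delay $1-M/N$ is achievable if and only if $M/N\ge(2^{K-2}-1)/(2^{K-1}-1)$.
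\end{abstract}

\section{Introduction}\label{Sec_Intro}

Much of the load on present networks consists of content that exists long before it is requested. Memory at the users allows part of this load to be moved to quiet hours. Maddah-Ali and Niesen \cite{MN} found that such memory also creates coding opportunities. If the caches of the $K$ users together hold $t$ copies of the library, then one server can be useful to $1+t$ users in each transmission.

Shariatpanahi, Motahari and Khalaj \cite{SMK} asked how this gain combines with the presence of $L$ servers. In their \emph{flexible} networks, the internal nodes can route each server to any group of users, and $\min(K,L(1+t))$ users are served at a time when $L$ divides $K$. In their \emph{linear} networks, the internal nodes mix packets at random without knowing the topology. For these, \cite[Theorem~4]{SMK} serves $\min(K,L+t)$ users at a time.

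Most later work deals with the wireless counterpart of the linear network. There, the gain $L+t$ is optimal under uncoded placement and one-shot linear delivery \cite{NMA,LBE}, but it can be exceeded by other means \cite{HND,XTL,CT}. The closest results to ours are those of Hachem, Niesen and Diggavi \cite{HND} and of Xu, Tao and Liu \cite{XTL}. They combine uncoded placement with interference alignment and come within factors of $13.5$ and $12$ of the optimum, respectively. In the alignment scheme of \cite{HND}, each user gives up a constant fraction of its signal space to interference when $L$ and $M/N$ are fixed. Coded placement has been used with several servers for very small caches \cite{SK}.

In this paper we show that a linear network with many users is almost exactly as good as a flexible one. In our scheme each user stores part of what it would receive if a file were sent over a certain virtual network. The delivery is arranged so that the interference at a user consists of these stored symbols. The virtual network is then realized on the given static network by treating signals as polynomials in the transfer coefficients and differentiating them.

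Several ingredients come from earlier work. Signaling along monomials in the channel coefficients goes back to \cite{CJ,MOMK}, and precoding over a subfield on constant finite field channels was studied in \cite{KJ}. Our transmissions are modeled on the sums of \cite{MN}. Their indexing by words resembles blind interference alignment \cite{GWJ}, whose performance our general scheme has when the caches are empty. The proof of the lower bound in Theorem~\ref{Thm_Gain} is the single-server argument of Yu, Maddah-Ali and Avestimehr \cite{YMA}, specialized to placements that treat each file separately.

We write $[K]=\{1,\dots,K\}$, and $\mathbf{1}\{\cdot\}$ is the indicator of a condition. For vectors of length $L$, $\mathbf{a}\cdot\mathbf{b}=\sum_l a_lb_l$. If $\omega$ is a word, then $\omega^{k\to r}$ is obtained by setting its $k$-th letter to $r$. All fields have characteristic two, so signs play no role in the codes.

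Section~\ref{Sec_Model} gives the model, and Section~\ref{Sec_Main} states and discusses the results. Section~\ref{Sec_Linear} presents the scheme for any number of servers, and Section~\ref{Sec_Two} sharpens it for two servers. Section~\ref{Sec_Conclusions} concludes. The converse proofs are in the appendices.

\section{Model and Assumptions}\label{Sec_Model}

We use the linear network model of \cite{SMK}, with $N\ge K>L\ge2$. The servers, numbered $0,\dots,L-1$, all hold $N$ independent uniform files $W_1,\dots,W_N$ of $F$ bits each. In the placement phase, user $k\in[K]$ stores a function $Z_k$ of the library, of at most $MF$ bits. In the delivery phase it requests $W_{d_k}$. In each time slot the servers send a vector $\mathbf{s}\in\F_q^L$, where $q=2^m$, and user $k$ receives $\mathbf{h}_k\cdot\mathbf{s}$. The transfer matrix $\bH\in\F_q^{K\times L}$, with rows $\mathbf{h}_k$, has independent uniform entries. It does not change with time, and it is known to the servers and the users during delivery.

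The coding delay $T_C$ is the number of slots after which every user recovers its file without error, for the worst demand vector. We work with
\[
\mu=\frac MN,\qquad \tau=\frac{T_C}{F/m}.
\]
The \emph{gain} of a scheme, that is, the number of users served at a time, is $K(1-\mu)/\tau$.

As in \cite{SMK}, the field is large and the results hold with high probability over $\bH$. Precisely, a pair $(\mu,\tau)$ is \emph{achievable} if the following holds for every $\varepsilon>0$. With probability tending to one as $m\to\infty$, there is a scheme, for some $F$, with cache fraction at most $\mu+\varepsilon$ and normalized delay at most $\tau+\varepsilon$. The least achievable delay is denoted by $\tau^*(\mu)$. By splitting the files, the segment between two achievable pairs is achievable. The pair $(1,0)$ is trivially achievable.

A placement is \emph{file-wise} if $Z_k=(Z_{k,1},\dots,Z_{k,N})$, where the string $Z_{k,\nu}$ is an arbitrary function of $W_\nu$ alone. This is the class considered in \cite{XTL}. It contains all uncoded placements and all linear or nonlinear codes within a file. We write $\tf(\mu)$ for the least delay achievable with file-wise placement and arbitrary delivery. Clearly $\tau^*\le\tf$.

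\section{Main Results: Review and Discussion}\label{Sec_Main}

For integer $t=K\mu$, the delay of \cite[Theorem~4]{SMK} and the wireless delay of \cite{HND} are
\begin{equation}\label{Eq_Old}
\frac{K-t}{\min(K,L+t)}\qquad\text{and}\qquad
\frac{K-t+(L-1)(1-\mu)(1+t)}{L(1+t)},
\end{equation}
respectively. To state our result, let $b_t(n)$ be the number of words in $\{0,\dots,L-1\}^n$ with at most $t$ zeros. Thus $b_{-1}(n)=0$, and $b_t(n)=\sum_{i=0}^t\binom ni(L-1)^{n-i}$ for $0\le t\le n$. Define
\begin{equation}\label{Eq_Points}
\mu_t(n)=\frac{b_{t-1}(n-1)}{b_t(n)},\qquad
\tau_t(n)=\frac{L-1}{L}\,\frac{b_{t+1}(n)}{b_t(n)},\qquad t=0,\dots,n-1 .
\end{equation}

\begin{thm}\label{Thm_Ach}
In a linear network, the following pairs, and the lines connecting them, are achievable with a file-wise placement that does not depend on $\bH$.
\begin{itemize}
\item[(a)] For every $L$, the pairs $(\mu_t(K),\tau_t(K))$, $t=0,\dots,K-1$.
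\item[(b)] For $L=2$, the pairs $(\mu_t(K-1),\tau_t(K-1))$, $t=0,\dots,K-2$.
\end{itemize}
\end{thm}
\begin{proof}
Part (a) is proved in Section~\ref{Sec_Linear} and part (b) in Section~\ref{Sec_Two}.
\end{proof}

The last pair in \eqref{Eq_Points} is
\begin{equation}\label{Eq_Last}
\mu_{n-1}(n)=\frac{L^{n-1}-1}{L^n-1}<\frac1L,\qquad \tau_{n-1}(n)=1-\mu_{n-1}(n).
\end{equation}
From this cache size on, the delay is $1-\mu$, which even a single user would need. Below it, Theorem~\ref{Thm_Ach} gives a bound in closed form.

\begin{cor}\label{Cor_Closed}
If $t=K\mu$ is an integer and $\mu\le1/L$, then
\begin{equation}\label{Eq_Closed}
\tau^*(\mu)\le\tf(\mu)\le\frac{K-t+L-1}{L(1+t)} .
\end{equation}
\end{cor}
\begin{proof}
Splitting by the first letter gives $b_t(K)=b_{t-1}(K-1)+(L-1)b_t(K-1)$. Hence
\[
1-L\mu_t(K)=\frac{\binom{K-1}{t}(L-1)^{K-t}}{b_t(K)},\qquad
L\tau_t(K)-(L-1)=\frac{\binom{K}{t+1}(L-1)^{K-t}}{b_t(K)} .
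\]
So $(\mu_t(K),\tau_t(K))$ lies on the line $L\tau=L-1+K(1-L\mu)/(t+1)$. The pair $(1/L,1-1/L)$ lies on the same line and is achievable by \eqref{Eq_Last}. Now $K\mu_t(K)$ is the average number of zeros in a word with at most $t$ zeros, so $\mu_t(K)\le t/K\le1/L$. The value of the line at $\mu=t/K$ is \eqref{Eq_Closed}.
\end{proof}

Compared with \cite{HND}, the factor $(1-\mu)(1+t)$ in \eqref{Eq_Old} is replaced by $1$. For $t\le K-L$, the bound \eqref{Eq_Closed} is strictly below that of \cite{SMK} exactly when $t(K-t)>L+t$, which holds for all $2\le t<K-L$. Near $\mu=0$, part (a) should be combined by memory sharing with the zero-forcing pair $(0,K/L)$.

\begin{examp}[$L=4$, $K=100$, $\mu=1/5$]
Here $t=20$. The two delays in \eqref{Eq_Old} are about $3.33$ and $1.55$. Corollary~\ref{Cor_Closed} gives $83/84$. The scheme of \cite{SMK} for flexible networks has delay $80/84$.
\end{examp}

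The closed form \eqref{Eq_Closed} does not use the full strength of Theorem~\ref{Thm_Ach}. With many users, the extra term $L-1$ in its numerator disappears too.

\begin{thm}\label{Thm_Gain}
For all parameters,
\begin{equation}\label{Eq_Lower}
\tf(\mu)\ge\frac{K(1-\mu)}{\min\big(K,\,L(1+K\mu)\big)} .
\end{equation}
Equality holds for $\mu\ge1/L$. For fixed $L$ and fixed $0<\mu<1/L$, as $K\to\infty$ and uniformly in $N\ge K$,
\begin{equation}\label{Eq_Asymp}
\tf(\mu)=\frac{K(1-\mu)}{L(1+K\mu)}+O(K^{-2}).
\end{equation}
Equivalently, the optimal gain under file-wise placement is $L(1+K\mu)-O(1/K)$.
\end{thm}
\begin{proof}
The bound \eqref{Eq_Lower} is proved in Appendix~A. The case $\mu\ge1/L$ then follows from \eqref{Eq_Last}. The upper bound in \eqref{Eq_Asymp} is proved at the end of Section~\ref{Sec_Linear}.
\end{proof}

Thus each of the $L$ servers contributes the whole single-server gain $1+t$. The loss caused by random mixing inside the network is a vanishing fraction of one user.

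\begin{myremark}
For finite $K$, the ratio of \eqref{Eq_Closed} to \eqref{Eq_Lower} is at most $1+(L-1)/(K-t)\le1+L/K$. Suppose now that coding across files is allowed. A scheme with delay $\tau$ gives a single-server scheme with load $L\tau$. By \cite[Theorem~1]{YMA}, that load is at least $(K-t)/(2.00884\,(1+t))$. So \eqref{Eq_Closed} is within a factor $2.00884\,(1+L/K)$ of $\tau^*$.
\end{myremark}

One might hope that \eqref{Eq_Lower} is an equality for every $K$, so that linear and flexible networks have exactly the same delay. The next theorem shows that this is false, even with coding across files.

\begin{thm}\label{Thm_Threshold}
With no restriction on the placement or the delivery,
\[
\tau^*(\mu)>1-\mu\quad\text{if}\quad \mu<\frac{L^{K-L}-1}{L^{K-L+1}-1},
\qquad\qquad
\tau^*(\mu)=1-\mu\quad\text{if}\quad \mu\ge\frac{L^{K-1}-1}{L^{K}-1}.
\]
For $L=2$,
\[
\tau^*(\mu)=1-\mu\quad\text{if and only if}\quad \mu\ge\frac{2^{K-2}-1}{2^{K-1}-1} .
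\]
Moreover, for $L=2$ the segment joining the pairs $t=K-3$ and $t=K-2$ of Theorem~\ref{Thm_Ach}(b) is part of the graph of $\tf$.
\end{thm}
\begin{proof}
Achievability follows from Theorem~\ref{Thm_Ach} and \eqref{Eq_Last}. The converse is in Appendix~B.
\end{proof}

The right side of \eqref{Eq_Lower} equals $1-\mu$ already at $\mu=1/L-1/K$. This is smaller than the first threshold in Theorem~\ref{Thm_Threshold}, because $L(1+L+\dots+L^{K-L})>K$.

\begin{examp}[$L=2$, $K=N=4$]
For this network \cite{SMK} achieves $(0,2)$, $(1/4,1)$ and $(1/2,1/2)$. Theorem~\ref{Thm_Ach}(b) gives $(0,2)$, $(1/4,7/8)$ and $(3/7,4/7)$. The middle pair agrees with a wireless result of \cite{XTL}. By Theorem~\ref{Thm_Threshold}, the new curve is optimal under file-wise placement for all $\mu\ge1/4$, and no scheme of any kind has delay $1-\mu$ for $\mu<3/7$.
\end{examp}

\section{Linear Networks: Details}\label{Sec_Linear}

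Introduce indeterminates $z_{k,l}$, one for each entry of $\bH$, and put $\bz_k=(z_{k,0},\dots,z_{k,L-1})$. Let $\KK$ be the field of rational functions in them over $\F_2$, and let $\partial_{k,l}$ be the formal derivative with respect to $z_{k,l}$. We begin with an example that shows why derivatives are useful.

\begin{examp}[$L=2$, $\mu=1/2$]
Pretend that symbols lie in $\KK$, and that user $k$ receives $\bz_k\cdot\bx$ when $\bx$ is sent. Let each file be a vector in $\KK^2$, and let user $k$ store $\bz_k\cdot W_\nu$ for all $\nu$. The servers send $\bx=\sum_j\partial_{j,1}W_{d_j}$. By the product rule,
\[
\bz_k\cdot\bx=\sum_j\partial_{j,1}(\bz_k\cdot W_{d_j})+W_{d_k,1}.
\]
User $k$ computes the sum from its cache and is left with the missing half of its file. All $K$ users are served in one slot.
\end{examp}

The following lemma turns this into a general tool. A \emph{virtual network} of length $\ell$ is a family of pairwise commuting matrices $\bE_{k,l}\in\F_2^{\ell\times\ell}$ with $\bE_{k,l}^2=0$. Server $l$ has the input $x_l\in\KK^\ell$, and user $k$ has the output
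\begin{equation}\label{Eq_Virtual}
\sum_{l=0}^{L-1}(z_{k,l}+\bE_{k,l})\,x_l .
\end{equation}
Several uses of a virtual network form a virtual network with block diagonal matrices.

\begin{lem}\label{Lem_Transfer}
Consider a scheme on a virtual network of length $\ell$ in which the files are vectors in $\KK^f$. Suppose that each user stores $c$ $\KK$-linear forms of each file, that the inputs are $\KK$-linear in the files, and that every demand is decoded. Then $(c/f,\ell/f)$ is achievable on the linear network, with a file-wise placement that does not depend on $\bH$.
\end{lem}
\begin{proof}
First we remove the matrices $\bE_{k,l}$. Let derivatives act entrywise on $\KK^\ell$, and put
\[
\Theta=\prod_{k,l}(1+\bE_{k,l}\partial_{k,l}).
\]
The factors commute and each squares to the identity, so $\Theta^2=1$. Drop the index $(k,l)$ for a moment. The product rule and $\bE^2=0$ give
\[
(1+\bE\partial)(zx)=zx+\bE x+z\bE\partial x=(z+\bE)(1+\bE\partial)x .
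\]
The other factors of $\Theta$ commute with $z$ and with $\bE$. Hence $\Theta z_{k,l}\Theta=z_{k,l}+\bE_{k,l}$. A user who knows $\sum_lz_{k,l}\Theta x_l$ therefore obtains \eqref{Eq_Virtual} by applying $\Theta$.

Next we pass from $\KK$ to $\F_q$. Let $v=KL$, and let $P_n$ be the space of binary polynomials of degree less than $n$ in each of the $v$ indeterminates. It has dimension $n^v$. Choose a nonzero polynomial $g$ that clears all denominators in the finitely many caching and encoding matrices. Represent a file of $F=fn^v$ bits by a vector with entries in $gP_n$. There is a constant $e$, independent of $n$, such that the cached symbols and all entries of $\Theta x_l$ and of $\sum_lz_{k,l}\Theta x_l$ lie in $P_{n+e}$.

Each user stores its symbols as polynomials, which takes $c(n+e)^v$ bits per file and does not involve $\bH$. In $\ell$ slots, server $l$ sends the entries of $\Theta x_l$ evaluated at $\bH$. User $k$ receives the entries of $\sum_lz_{k,l}\Theta x_l$ evaluated at $\bH$. It can decode whenever evaluation at $\bH$ is injective on $P_{n+e}$.

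A nonzero polynomial of total degree $d$ vanishes at a uniform point of $\F_q^v$ with probability at most $d/q$ (the Schwartz--Zippel lemma). Take $n+e=\lfloor(m-\sqrt m)^{1/v}\rfloor$. By the union bound, injectivity fails with probability at most
\[
2^{(n+e)^v}\,\frac{v(n+e)}{2^m}\le vm\,2^{-\sqrt m},
\]
which tends to zero. Since $n^v/m\to1$, the cache fraction tends to $c/f$ and the normalized delay $\ell m/F$ tends to $\ell/f$.
\end{proof}

We now prove Theorem~\ref{Thm_Ach}(a). Fix $0\le t\le K-1$, and let $\cB_i$ be the set of words in $\{0,\dots,L-1\}^K$ with at most $i$ zeros. A function on $\cB_i$ is always extended by zero to all words.

The slots of the virtual network are indexed by $\cB_{t+1}$. Put $\bE_{k,0}=0$ and
\[
(\bE_{k,l}\,x)(\omega)=\mathbf{1}\{\omega_k=l\}\;x(\omega^{k\to0}),\qquad l=1,\dots,L-1 .
\]
These operators preserve the functions supported on $\cB_{t+1}$. Operators with different $k$ act on different letters, so they commute. The product of any two operators with the same $k$ is zero. Hence they form a virtual network. For an input $\bx=(x_0,\dots,x_{L-1})$, the output of user $k$ is
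\[
(\Gamma_k\bx)(\omega)=
\begin{cases}
\bz_k\cdot\bx(\omega), & \omega_k=0,\\
\bz_k\cdot\bx(\omega)+x_{l}(\omega^{k\to0}), & \omega_k=l\ne0 .
\end{cases}
\]

\medskip\noindent\textbf{Cache Placement Strategy:}
Each file is a function $W_\nu:\cB_t\to\KK^L$, with components $W_{\nu,0},\dots,W_{\nu,L-1}$. User $k$ stores $(\Gamma_kW_\nu)(\omega)$ for all $\nu$ and all words $\omega$ that have at most $t-1$ zeros outside position $k$. Thus
\[
f=L\,b_t(K),\qquad c=L\,b_{t-1}(K-1).
\]

\medskip\noindent\textbf{Content Delivery Strategy:}
The virtual network is used $L-1$ times. In round $r\in\{1,\dots,L-1\}$ the input is
\[
\bx^r(\omega)=\sum_{j:\ \omega_j=0}W_{d_j}(\omega^{j\to r}).
\]
This function is supported on $\cB_{t+1}$, as required. The total length is $\ell=(L-1)\,b_{t+1}(K)$.

\medskip\noindent\textbf{Correctness Proof:}
Fix a user $k$, a round $r$, and a word $\omega$ with at most $t$ zeros outside position $k$. Then $\omega\in\cB_{t+1}$. Separating the term $j=k$ from the others gives
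\begin{equation}\label{Eq_Key}
(\Gamma_k\bx^r)(\omega)=\sum_{j\ne k:\ \omega_j=0}(\Gamma_kW_{d_j})(\omega^{j\to r})+
\begin{cases}
\bz_k\cdot W_{d_k}(\omega^{k\to r}), & \omega_k=0,\\
W_{d_k,l}(\omega^{k\to r}), & \omega_k=l\ne0 .
\end{cases}
\end{equation}
Each word $\omega^{j\to r}$ in the sum has at most $t-1$ zeros outside position $k$. So every term of the sum is in the cache of user $k$ and can be removed. Now let $\omega_k$ run over its $L$ values, keeping the other letters fixed. The user obtains components $1,\dots,L-1$ of the vector $W_{d_k}(\omega^{k\to r})$, together with its product with $\bz_k$. Since $z_{k,0}\ne0$, it knows the whole vector. After all rounds it knows $W_{d_k}(\omega)$ for every $\omega\in\cB_t$ with $\omega_k\ne0$.

It remains to treat $\omega\in\cB_t$ with $\omega_k=0$. Such a word has at most $t-1$ zeros outside position $k$. The cache therefore contains $\bz_k\cdot W_{d_k}(\omega)$ and, for each $l\ne0$,
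\[
(\Gamma_kW_{d_k})(\omega^{k\to l})=\bz_k\cdot W_{d_k}(\omega^{k\to l})+W_{d_k,l}(\omega).
\]
The first term on the right is already known, so the user recovers $W_{d_k}(\omega)$ as well. Lemma~\ref{Lem_Transfer} now gives the pair $(c/f,\ell/f)=(\mu_t(K),\tau_t(K))$. This proves Theorem~\ref{Thm_Ach}(a).

\medskip
Finally, we prove the upper bound in \eqref{Eq_Asymp}. Put
\[
p_i=\binom Ki(L-1)^{K-i},\qquad \psi(x)=\frac{K-x}{1+x},
\]
so that $(L-1)p_{i+1}=\psi(i)p_i$. Let $\xi_t$ be the number of zeros in a uniform word of $\cB_t$. Then $\Pr(\xi_t=i)=p_i/b_t(K)$ for $i\le t$, and \eqref{Eq_Points} becomes
\begin{equation}\label{Eq_Mixture}
K\mu_t(K)=\mathrm{E}[\xi_t],\qquad L\tau_t(K)=\mathrm{E}[\psi(\xi_t)]+(L-1)\Pr(\xi_t=0).
\end{equation}

Fix $0<\mu<1/L$. Choose $\rho$ with $(L-1)\mu/(1-\mu)<\rho<1$, and put $C=\rho/(1-\rho)^2$, $t_1=\lfloor K\mu\rfloor$ and $t_2=\lceil K\mu+C\rceil$. For large $K$ and $1\le i\le t_2$ we have
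\[
\frac{p_{i-1}}{p_i}=\frac{(L-1)i}{K-i+1}\le\rho .
\]
Hence $\Pr(\xi_t=t-j)\le\rho^j$ for $t\in\{t_1,t_2\}$, and so $t-C\le\mathrm{E}[\xi_t]\le t$. It follows that some mixture $\xi$ of $\xi_{t_1}$ and $\xi_{t_2}$ has mean $K\mu$. Its variance is $O(1)$, and $\Pr(\xi\le K\mu/2)$ is exponentially small in $K$. By \eqref{Eq_Mixture}, memory sharing with the same weights achieves, at cache fraction $\mu$, a delay $\tau$ with
\begin{align*}
L\tau&=\mathrm{E}[\psi(\xi)]+(L-1)\Pr(\xi=0)\\
&=\psi(K\mu)+\frac{K+1}{(1+K\mu)^2}\,\mathrm{E}\!\left[\frac{(\xi-K\mu)^2}{1+\xi}\right]+(L-1)\Pr(\xi=0)
=\psi(K\mu)+O(K^{-2}).
\end{align*}
This is the required bound.

\section{Two-Server Networks: Details}\label{Sec_Two}

In this section $L=2$ and $0\le t\le K-2$, and we prove Theorem~\ref{Thm_Ach}(b). There are two changes. Users $1$ and $2$ are served without letters of their own, and two copies of the scheme share the slots that no user reads.

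Let $\cA=\KK[\epsilon_3,\dots,\epsilon_K]/(\epsilon_3^2,\dots,\epsilon_K^2)$, and put $\epsilon_1=\epsilon_2=0$. The \emph{level} of a square-free monomial is the number of variables among $\epsilon_3,\dots,\epsilon_K$ that it does not contain. Let $\cA_i$ be the span of the monomials of level at most $i$, which has dimension $b_i(K-2)$. Let $\mathcal{C}$ be the span of those of level $t+1$. We write $[x]_i$ for the part of $x$ of level at most $i$. Because the characteristic is two, $\delta_i=\partial/\partial\epsilon_i$ is a well-defined $\KK$-linear derivation of $\cA$ for $i\ge3$. It raises the level by one, while multiplication by $\epsilon_i$ lowers it by one.

For $j\in\{1,2\}$, define $\bu_j=(u_{j,0},u_{j,1})\in\KK^2$ by $\bz_k\cdot\bu_j=\mathbf{1}\{j=k\}$ for $k=1,2$. For $j\ge3$ put $\bu_j=0$. For $a\in\{0,1\}$ and $\bx=(x_0,x_1)\in\cA^2$, define
\[
\Gamma_k^a\bx=\bz_k\cdot\bx+\epsilon_kx_a,\qquad
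D_j^a=
\begin{cases}
\displaystyle\sum_{i\ge3}(\bz_i\cdot\bu_j+\epsilon_iu_{j,a})\,\delta_i+(K-t)\,u_{j,a}, & j=1,2,\\
\delta_j, & j\ge3 .
\end{cases}
\]

\begin{lem}\label{Lem_Two}
The operator $D_j^a$ maps $\cA_t$ into $\cA_{t+1}$, and it maps every monomial of level $t$ into $\mathcal{C}$. Moreover, for all $j,k\in[K]$ and $V\in\cA^2$,
\begin{equation}\label{Eq_Two}
\Gamma_k^a\big(D_j^aV+\bu_jV_a\big)=D_j^a\,\Gamma_k^aV+\mathbf{1}\{j=k\}\,V_a .
\end{equation}
\end{lem}
\begin{proof}
The operator $\sum_i\epsilon_i\delta_i$ multiplies a monomial by its degree. At level $t$ the degree is $K-2-t$, which cancels the term $K-t$ modulo two. All remaining terms of $D_j^a$ raise the level by one. This proves the first statement. By the product rule,
\[
\epsilon_kD_j^a+D_j^a\epsilon_k=\mathbf{1}\{j=k\}+\bz_k\cdot\bu_j+\epsilon_ku_{j,a}
\]
as operators on $\cA$ when $k\ge3$. The same holds for $k\le2$, where both sides vanish. The left side of \eqref{Eq_Two} equals $D_j^a(\bz_k\cdot V)+\epsilon_kD_j^aV_a+(\bz_k\cdot\bu_j+\epsilon_ku_{j,a})V_a$. Substituting the last identity gives \eqref{Eq_Two}.
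\end{proof}

\noindent\textbf{Cache Placement Strategy:}
Each file consists of two halves $W_\nu^0,W_\nu^1\in\cA^2$. Component $a$ of $W_\nu^a$ is an arbitrary element of $\cA_t$, and its other component is an arbitrary element of $\cA_{t-1}$. User $k$ stores $[\Gamma_k^aW_\nu^a]_{t-1}$ for all $\nu$ and both values of $a$. Thus
\[
f=2\big(b_t(K-2)+b_{t-1}(K-2)\big)=2\,b_t(K-1),\qquad c=2\,b_{t-1}(K-2).
\]

\medskip\noindent\textbf{Content Delivery Strategy:}
The servers form
\[
\bx^a=\sum_{j=1}^K\big(D_j^aW_{d_j}^a+\bu_jW_{d_j,a}^a\big)\in\cA_{t+1}^2,\qquad a=0,1 .
\]
The signal space of the virtual network is $\cA_t\oplus\cA_t\oplus\mathcal{C}$, with the monomial basis. Its dimension is
\[
\ell=b_t(K-2)+b_{t+1}(K-2)=b_{t+1}(K-1).
\]
Define
\[
\bE_{k,0}(y^0,y^1,y)=\big(\epsilon_k(y^0+y),\,0,\,0\big),\qquad
\bE_{k,1}(y^0,y^1,y)=\big(0,\,\epsilon_k(y^1+y),\,0\big).
\]
These are binary matrices. Those with the same second index commute and square to zero, and the product of two with different second indices is zero. So they form a virtual network. The input of server $l$ is
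\[
\big([x_l^0]_t,\ [x_l^1]_t,\ x_l^l-[x_l^l]_t\big).
\]

\medskip\noindent\textbf{Correctness Proof:}
In the $a$-th copy of $\cA_t$, the output of user $k$ is $\bz_k\cdot[\bx^a]_t+\epsilon_kx_a^a=[\Gamma_k^a\bx^a]_t$. By \eqref{Eq_Two} this equals
\[
\sum_{j=1}^K\big[D_j^a\,\Gamma_k^aW_{d_j}^a\big]_t+W_{d_k,a}^a .
\]
Each $\Gamma_k^aW_{d_j}^a$ lies in $\cA_t$. By Lemma~\ref{Lem_Two}, its part of level $t$ is mapped into $\mathcal{C}$ and does not contribute to the sum. The rest of it is in the cache. So the user removes the sum and obtains $W_{d_k,a}^a$. The cached element $[\Gamma_k^aW_{d_k}^a]_{t-1}$ then gives $z_{k,1-a}W_{d_k,1-a}^a$, and hence the other component. Both halves are decoded, and Lemma~\ref{Lem_Transfer} gives the pair $(\mu_t(K-1),\tau_t(K-1))$. This proves Theorem~\ref{Thm_Ach}(b).

\section{Conclusions}\label{Sec_Conclusions}

We have shown that the caching and multiplexing gains multiply in linear networks, as they do in flexible ones. For fixed $L$ and $M/N$, the optimal gain under file-wise placement is $\min(K,L(1+KM/N))$, up to an additive term that vanishes as $K$ grows. For finite $K$ the two classes of networks are not equivalent, and for two servers we have found the exact cache size needed for the delay $1-M/N$.

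We have not determined the whole memory-delay curve for finite $K$. Nor do we know whether coding across files can improve on \eqref{Eq_Asymp} for large libraries. Our schemes also need a symbol length $m$ that is exponential in $KL$, which is far more than \cite{SMK} requires. How much of the gain survives over moderate fields remains open.

\section*{Appendix A: Converse Proof for Theorem \ref{Thm_Gain}}

In both appendices we fix $m$, $\bH$ and a scheme with cache fraction at most $\mu$ and normalized delay at most $\tau$. Entropies are measured in units of $F$ bits. The resulting inequalities are continuous in $(\mu,\tau)$ and do not involve $m$, so they hold for all achievable pairs.

A user can decode any file from its cache and $\tau F$ received bits. Hence
\begin{equation}\label{Eq_Single}
H(W_\nu|Z_k)\le\tau\ \text{ for all }\nu,\qquad H(W_1,\dots,W_N|Z_k)\ge N(1-\mu).
\end{equation}
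In particular, $\tau\ge1-\mu$ for every scheme.

Now let the placement be file-wise. Concatenating $N$ copies of the scheme, one for each cyclic relabeling of the files, does not change $(\mu,\tau)$. So we may assume that
\begin{equation}\label{Eq_Balanced}
H(Z_{k,\nu})\le\mu,\quad\text{and hence}\quad H(W_\nu|Z_k)\ge1-\mu,\qquad\text{for all }k,\nu .
\end{equation}
If $X$ is the block sent by the servers for some demand vector, then $H(X)\le L\tau$, and $(X,Z_k)$ determines $W_{d_k}$. Therefore
\begin{equation}\label{Eq_Excess}
H(X|Z_k,W_{d_k})\le y,\qquad\text{where } y=L\tau-(1-\mu).
\end{equation}

We use the sliding demands of \cite{YMA}. For $i\in[K]$, let $X_i$ be the block sent when each user $k\ge i$ requests $W_{k-i+1}$ and the other users request $W_N$. Write $X^p=(X_1,\dots,X_p)$ and $W_{>s}=(W_{s+1},\dots,W_N)$. Define
\[
\kappa(p,s)=H(W_1,\dots,W_s|X^p,W_{>s}),\qquad \gamma(p,s)=H(Z_{p+s}|X^p,W_{>s}),
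\]
the latter for $1\le p+s\le K$. Both vanish for $s=0$.

Let $s\ge1$ and $p+s\le K$. In $X_1,\dots,X_p$, user $p+s$ requests only files in $W_{>s}$. By \eqref{Eq_Balanced} and \eqref{Eq_Excess},
\begin{equation}\label{Eq_A1}
s-\kappa(p,s)+\gamma(p,s)=H(X^p,Z_{p+s}|W_{>s})\le s\mu+py .
\end{equation}
From $X_{p+1}$ the same user decodes $W_s$, so
\begin{equation}\label{Eq_A2}
\gamma(p,s)\ge H(Z_{p+s},W_s|X^{p+1},W_{>s})=\kappa(p+1,s)-\kappa(p+1,s-1)+\gamma(p+1,s-1).
\end{equation}
Put $S(n,s)=\sum_{j=1}^s\kappa(n-j,j)$. Applying \eqref{Eq_A2} repeatedly along $p+s=n$ gives
\[
S(n+1,s)\le S(n,s-1)+\gamma(n-s,s),\qquad 1\le s\le n\le K .
\]
For $n=s$ we have $\gamma(0,s)\le s\mu$, so $S(s+1,s)\le\binom{s+1}{2}\mu$ by induction. For $n>s$, \eqref{Eq_A1} gives
\[
S(n+1,s)\le S(n,s)-s(1-\mu)+(n-s)y .
\]
Sum over $n=s+1,\dots,K$ and use $S(K+1,s)\ge0$. With $a=K-s\in[K-1]$, this yields
\[
\binom{a+1}{2}y\ \ge\ as(1-\mu)-\binom{s+1}{2}\mu .
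\]
This is an affine lower bound on $L\tau$ in terms of $\mu$. Substitution shows that it equals $\psi(K\mu)=(K-K\mu)/(1+K\mu)$ at $K\mu=a-1$ and at $K\mu=a$. Since $\psi$ is convex, we get $L\tau\ge\psi(K\mu)$ for $0\le K\mu\le K-1$. For $K\mu>K-1$ the right side of \eqref{Eq_Lower} is $1-\mu$. Together with $\tau\ge1-\mu$, this proves \eqref{Eq_Lower}.

\section*{Appendix B: Converse Proof for Theorem \ref{Thm_Threshold}}

We may assume that any $L$ rows of $\bH$ are linearly independent, since this event has probability tending to one. Let $X_j$ now denote the block sent when user $j$ requests $W_1$ and all others request $W_2$. Let $Y_{k,j}$ be what user $k$ receives from $X_j$, and put $U=(W_2,\dots,W_N)$. Suppose that
\begin{equation}\label{Eq_AB}
H(Z_k|U)\le\alpha,\qquad H(Y_{k,j}|Z_k,U)\le\beta\qquad\text{for all }k\ne j .
\end{equation}

For $B\subseteq[K]$, write $X_B=(X_j)_{j\in B}$ and $Y_{k,B}=(Y_{k,j})_{j\in B}$, and put $\phi(B)=H(W_1|X_B,U)$. Let $|B|=r\le K-L$ and $k\notin B$. The pair $(X_k,Z_k)$ determines $W_1$, so
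\[
\phi(B\cup\{k\})\le H(Z_k|X_B,U)\le H(Z_k|Y_{k,B},U)\le\alpha+r\beta-H(Y_{k,B}|U).
\]
Sum this over $L$ users outside $B$. Their outputs together determine $X_B$, and $H(X_B|U)=1-\phi(B)$. Hence one of these users $k$ satisfies
\[
L\,\phi(B\cup\{k\})\le\phi(B)-(1-L\alpha-rL\beta).
\]
Start from $\phi(\emptyset)=1$ and add such a user for $r=0,\dots,K-L$. Multiply the $r$-th inequality by $L^r$ and add. As $\phi\ge0$, we obtain
\begin{equation}\label{Eq_Chain}
\sum_{r=0}^{K-L}L^r\,(1-L\alpha-rL\beta)\le1 .
\end{equation}

Put $\Delta=\tau-(1-\mu)\ge0$. For an arbitrary placement, \eqref{Eq_Single} shows that the entropy of any one file, given $Z_k$ and all other files, is at least
\[
N(1-\mu)-(N-1)\tau=1-\mu-(N-1)\Delta .
\]
Also $H(Z_k|U)=1-H(W_1|Z_k,U)$, and $H(Y_{k,j}|Z_k,W_2)\le\tau-H(W_2|Z_k)$ for $k\ne j$. So \eqref{Eq_AB} holds with $\alpha=\mu+(N-1)\Delta$ and $\beta=N\Delta$. If the pair $(\mu,1-\mu)$ is achievable, then \eqref{Eq_Chain} gives $(1-L\mu)(1+L+\dots+L^{K-L})\le1$, that is,
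\[
\mu\ge\frac{L^{K-L}-1}{L^{K-L+1}-1}.
\]
For $L=2$ this is the cache fraction \eqref{Eq_Last} with $n=K-1$, which Theorem~\ref{Thm_Ach}(b) achieves.

For a file-wise placement, \eqref{Eq_Balanced} gives \eqref{Eq_AB} with $\alpha=\mu$ and $\beta=\Delta$. With $L=2$ and $n=K-1$, the inequality \eqref{Eq_Chain} reads
\begin{equation}\label{Eq_Top}
(2^n-1)(1-2\mu)-\big((n-2)2^n+2\big)\,2\Delta\le1 .
\end{equation}
At the pairs $t=n-1$ and $t=n-2$ of Theorem~\ref{Thm_Ach}(b), the values of $(1-2\mu,\,2\Delta)$ are
\[
\Big(\frac1{2^n-1},\,0\Big)\qquad\text{and}\qquad\Big(\frac{n-1}{2^n-n-1},\,\frac1{2^n-n-1}\Big).
\]
Both satisfy \eqref{Eq_Top} with equality. The segment between them is therefore optimal under file-wise placement, which completes the proof.

\end{document}
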